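\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\bg}{\mathbf g}
\newcommand{\bw}{\mathbf w}
\newcommand{\bj}{\mathbf j}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\po}{p_\circ}

\begin{document}

\title[Almost Everywhere Convergence of Affine Eisenstein Series]
{The Exact Range of Almost Everywhere Convergence\\ of Affine Eisenstein Series over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lombardo proved that the Eisenstein series on an affine Kac-Moody group over a global function field $F$ converges in the Godement range when the loop rotation is given by a nonzero effective divisor $m$. We determine all divisors $m$ for which it converges almost everywhere. In genus $g\ge2$ the condition is $\deg m\ge -d_*$, where $d_*\in(0,2g-2)$ is given explicitly by the root system and the zeta function of $F$. Below this threshold the series diverges almost everywhere. In particular, the series can converge outside the Tits cone, where its constant term is infinite. When the constant field is large, the condition reads $\deg m>2-2g$.
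\end{abstract}

\maketitle

\section*{Introduction}

Eisenstein series on affine Kac-Moody groups were introduced by H. Garland \cite{G2, G3}. They live on a translate of the group by a loop rotation $e^{-rD}$ with $r>0$, and the sign of $r$ is what makes the constant term a convergent theta series.

K.-H. Lee and P. Lombardo \cite{LL} treated a global function field $F$, of genus $g$ and with constant field $\mathbb F_q$. Here the loop rotation $\eta^{mD}$ is attached to a divisor $m=(m_\nu)$, and the series is
\[ E_\chi(h\eta^{mD}u)=\sum_{\gamma\in\hat\Gamma_F/(\hat\Gamma_F\cap\hat B_F)}\Phi_\chi(h\eta^{mD}u\gamma),\qquad h\in\hat H_\A,\quad u\in\hat U_\A/(\hat U_\A\cap\hat\Gamma_F). \]
They proved that it converges for all $(h,u)$ if $m$ is effective and nonzero and $\chi$ satisfies Godement's condition
\begin{equation}\label{godement} \mathrm{Re}\,\chi(h_{\alpha_i})<-2\qquad(i=1,\dots,l+1). \end{equation}

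The other convergence theorems known to us carry a similar positivity hypothesis. D. Liu \cite{Liu} assumes the number field analogue of $\deg m>0$. In the geometric setting of M. Kapranov \cite{Ka}, the hypothesis says that a curve on a surface has negative self-intersection. For non-affine groups, Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} and Lee, Liu and Oliver \cite{LLO} work inside the Tits cone, and it is pointed out in \cite{CGLLM} that the full range of convergence in the group variable is unclear.

In this paper we show that positivity is not needed for almost everywhere convergence, and we find the exact condition. Let $\Delta_+$ be the positive roots of the underlying finite root system and $\omega_1,\dots,\omega_l\in\h$ its fundamental coweights. Let $\mathcal C$ be the set of $\lambda\in\h^*$ with $\lambda(h_{\alpha_i})>1$ for $1\le i\le l$. Put
\[ \phi(s)=\log_q\Big(q^{1-g}\frac{\zeta_F(s)}{\zeta_F(s+1)}\Big)\quad(s>1),\qquad
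d_*=\sup_{\lambda\in\mathcal C}\ \min_{1\le i\le l}\ \frac{-1}{\lambda(\omega_i)}\sum_{\alpha\in\Delta_+}\alpha(\omega_i)\,\phi(\lambda(h_\alpha)). \]
Convergence always means absolute convergence, and ``almost all $u$'' refers to the invariant probability measure $du$.

\begin{Thm}\label{main}
Let $m$ be any divisor of $F$. If \eqref{godement} fails, then $E_\chi(h\eta^{mD}u)$ diverges for all $(h,u)$. Assume that \eqref{godement} holds.
\begin{enumerate}
\item The series converges for all $(h,u)$ if and only if $\deg m>0$.
\item If $g\ge2$ and $-d_*\le\deg m\le0$, then for every $h$ it converges for almost all $u$.
\item If $\deg m<-d_*$, then for every $h$ it diverges for almost all $u$.
\item Let $\deg m=0$. If $g=0$, it diverges everywhere. If $g=1$ and $h=1$, it diverges for a set of $u$ of positive measure.
\end{enumerate}
The null sets in {\rm(2)} and {\rm(3)} do not depend on $\chi$.
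\end{Thm}

We have $d_*=0$ for $g\le1$, and $\max(0,\frac{g-4}3)<d_*<2g-2$ for $g\ge2$ (Proposition \ref{size}). So the theorem covers every $m$, and gives the following.

\begin{Cor}
Assume \eqref{godement}. The series converges almost everywhere if and only if either $\deg m>0$, or $g\ge2$ and $\deg m\ge-d_*$. If $g\ge2$ and $q$ is large in terms of $g$, the condition is $\deg m>2-2g$.
\end{Cor}

Thus in genus at least two no loop rotation is needed, and one may even rotate in the wrong direction. Part (1) is a small extension of \cite{LL}, by their idea; the substance is in (2) and (3). For $\deg m<0$ the constant term is infinite (Remark \ref{constant}), so we cannot follow Garland and integrate the series. We ask instead how many terms come from cosets with the same Iwasawa degree as the trivial coset. The mean of this number is finite in case (2). In case (3) we use a second moment, which is controlled by a counting argument in the building (Proposition \ref{sparse}).

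We borrow the mass transport principle from percolation \cite{BLPS}, exponential tilting from branching random walks \cite{Bi}, and folded galleries from \cite{GL}. Corollary \ref{GK} refines the Gindikin-Karpelevich computation of \cite{G2, LL}, and Proposition \ref{transient} adapts Godement's classical convergence argument.

There are six sections. Section 1 rewrites the series as a sum over chambers, and Section 2 gives two rules for averaging over $u$. Section 3 relates $d_*$ to a first moment. Convergence is proved in Section 4 and divergence in Section 5. Section 6 treats the remaining cases.

\section{Chambers and Their Degrees}

In this section, we fix notation and carry out the computations in rank one. We put $d=-\deg m$ throughout. The letters $C,\varepsilon$ denote positive constants that may change from line to line.

\subsection{Notation}

We follow \cite{LL}. The split simple Lie algebra $\mathfrak g$ has Cartan subalgebra $\h$, roots $\Delta$, and Weyl group $W$ with longest element $w_0$. Its half sums of positive roots and coroots are $\bar\rho$ and $\rho^\vee$. The affine algebra has Cartan subalgebra $\h\oplus\mathbb Rc\oplus\mathbb RD$, simple roots $\alpha_1,\dots,\alpha_{l+1}$, null root $\delta$, coroots $h_a$, and Weyl group $\hat W=\langle w_1,\dots,w_{l+1}\rangle$. We set $\rho(h_{\alpha_i})=1$ and $\rho(D)=\chi(D)=0$. Let $\hO=\prod_\nu\mathcal O_\nu$, and let $\deg s=-\log_q|s|$ for an id\`ele $s$. By Riemann-Roch,
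\begin{equation}\label{RR} \A=F+s^{-1}\hO\qquad\text{if }\deg s\ge2g-1. \end{equation}

We use the following facts from \cite{G1, LL}.
\begin{enumerate}[(i)]
\item $\hat G_F$ has a $BN$-pair with Weyl group $\hat W$, and $\hat\Gamma_F=\hat G_F\cap\hat G_\A$ contains the real root groups $\chi_a(F)$.
\item Each $\bg\in\hat G_\A\eta^{mD}$ is of the form $k\tau u$, with $k\in\hat{\mathbb K}$, $u\in\hat U_\A$ and $\tau=\prod_ih_{\alpha_i}(s_i)\,\eta^{mD}$. The integers $\deg s_i$ depend only on $\bg$.
\item Let $G$ be the simply connected group of $\mathfrak g$. Then $\hat U_\nu$ consists of the elements of $G(F_\nu[[X]])$ that are upper unipotent modulo $X$. If $\hat U(M)$ is the kernel of reduction modulo $X^M$, then $U^{[M]}=\hat U/\hat U(M)$ is a unipotent algebraic group. The measure $du$ is the limit of the invariant probability measures on $U^{[M]}_\A/U^{[M]}_F$.
\end{enumerate}
In the notation of (ii), put
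\[ \mu(\bg)=\sum_i(\deg s_i)\,h_{\alpha_i}-dD\ \in\ \Lambda:=\bigoplus_i\mathbb Zh_{\alpha_i}-dD. \]
Then $\Phi_\chi(\bg)=q^{-\chi(\mu(\bg))}$. The element $\tau$ acts on the root space of $a$ by an id\`ele $\tau^a$ of degree $a(\mu(\tau))$.

By (i), $\hat\Gamma_F/(\hat\Gamma_F\cap\hat B_F)=\hat G_F/\hat B_F$ is the set of chambers of an affine building; see \cite{AB} for the terminology. We write $\po$ for the base chamber, $\bw(p,p')\in\hat W$ for the Weyl distance, and $\ell(p,p')$ for its length. Given $\bg$, the \emph{degree} of $p=\gamma\po$ is $\mu(p)=\mu(\bg\gamma)$. If $N_\mu=N_\mu(\bg)$ is the number of chambers of degree $\mu$, then
\[ E_\chi(\bg)=\sum_{\mu\in\Lambda}N_\mu(\bg)\,q^{-\chi(\mu)}. \]

The group $\hat U(M)$ is normal in $\hat U$, and $w^{-1}\hat U(M)w\subset\hat U$ if $\ell(w)<M$. Hence
\begin{equation}\label{ball} \hat U(M)\text{ fixes every chamber $p$ with }\ell(\po,p)<M. \end{equation}
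For the same reason, the degree of such a chamber at $\bg=\tau u$ depends only on the image of $u$ in $U^{[M]}_\A$.

\subsection{Rank One}

Write $\hat U=\chi_{\alpha_i}(\mathbb G_a)\ltimes\hat U_i$, where $\hat U_i$ is normalized by the copy of $SL_2$ attached to $\alpha_i$. For $z\in\A$, let $(n_\nu)$ be its divisor of poles and $j(z)$ the degree of this divisor. If $n_\nu=0$, put $z^*_\nu=z_\nu$. Otherwise write $z_\nu=a\pi_\nu^{-n_\nu}$ and put $z_\nu^*=-a^{-1}\pi_\nu^{-n_\nu}$. The map $z\mapsto z^*$ preserves Haar measure and the divisor of poles. Multiplying $2\times2$ matrices gives
\begin{equation}\label{swap}
\chi_{\alpha_i}(z)\,\tau\,w_i\in\hat{\mathbb K}\,\chi_{\alpha_i}(z^*)\,\tau^*,\qquad \tau^*=h_{\alpha_i}\big((\pi_\nu^{-n_\nu})_\nu\big)\,w_i^{-1}\tau w_i.
\end{equation}
Give $\A/F$ volume one, and put $b_j=q^{-j}\,\mathrm{vol}\{z:j(z)=j\}$. Since $\hO$ has volume $q^{1-g}$, an Euler product gives
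\begin{equation}\label{bj} \sum_{j\ge0}b_jq^{-js}=\int_\A q^{-(s+1)j(z)}\,dz=q^{\phi(s)}\qquad(s>1). \end{equation}

Let $\bg=\tau\chi_{\alpha_i}(y)u'$ with $u'\in\hat U_{i,\A}$. The $i$-neighbours of $\po$ are the chambers $\chi_{\alpha_i}(x)w_i\po$ with $x\in F$. By \eqref{swap} their degrees are $w_i\mu(\tau)-j(\tau^{\alpha_i}(y+x))h_{\alpha_i}$. Consequently, whenever $p\ne p'$ are $i$-adjacent,
\[ \mu(p')=w_i\mu(p)-jh_{\alpha_i} \]
for an integer $j\ge0$. We call $j$ the \emph{defect} of the step; it is symmetric in $p$ and $p'$. Let $n_{i,j}(p)$ be the number of $i$-neighbours of $p$ with defect $j$.

\begin{Lem}\label{rank1}
Put $e=\alpha_i(\mu(p))$.
\begin{enumerate}
\item An $i$-panel contains at most one chamber with $\alpha_i(\mu)>0$, and at least one with $\alpha_i(\mu)\ge-2g$.
\item We have $n_{i,j}(p)\le q^{C(1+|e|+j)}$. If $j\ge C$ and $e+j\ge2g$, then $n_{i,j}(p)\ge\varepsilon q^{e+2j}/j$.
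\item For $p=\po$, the number $n_{i,j}(p)$ depends only on $\tau$ and $y\in\A/F$, and its mean over $y$ is $q^{e+j}b_j$. For any $p$ with $e\ge2g-1$, it equals $q^{e+j}b_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $p=\po$.

(1) Distinct chambers of a panel satisfy $\alpha_i(\mu)+\alpha_i(\mu')=-2j\le0$. The matrix $\left(\begin{smallmatrix}\tau^{\alpha_i}&\tau^{\alpha_i}y\\0&1\end{smallmatrix}\right)$ defines a bundle of rank two and degree $e$. Its line subbundles $\mathcal L$ correspond to the chambers of the panel, with $\alpha_i(\mu)=2\deg\mathcal L-e$. By Riemann-Roch, a line bundle with $e-2\deg\mathcal L\in\{2g-1,2g\}$ maps into it nontrivially, and we saturate the image.

(2) There are $O(q^j)$ effective divisors of degree $j$. For each, at most $q^{\max(0,e+j+1)}$ values of $x$ make the poles of $\tau^{\alpha_i}(y+x)$ bounded by it. If $e+j\ge2g$, exactly $q^{e+j+1-g}$ values do, and at most $q^{\max(0,e+1)}$ of these give no pole. For the lower bound, sum over the places of degree $j$, of which there are at least $q^j/2j$ for large $j$.

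(3) The mean is the volume of $\{y\in\A:j(\tau^{\alpha_i}y)=j\}$. The count is invariant under translation of $y$ by $F+\tau^{-\alpha_i}\hO$, so \eqref{RR} gives the last assertion.
\end{proof}

\section{Averaging over the Arithmetic Quotient}

For $\mu\in\Lambda$, let $\mathbb P_\mu$ be the law of $\bg=\tau u$, where $(s_i)$ is uniform on the compact subset of $(\A^\times/F^\times)^{l+1}$ on which $\mu(\tau)=\mu$, and $u$ has law $du$. Let $\E_\mu$ be the expectation. All our functions are left $\hat{\mathbb K}$-invariant, and the class number is finite. So an event is $\mathbb P_\mu$-null exactly when it is $du$-null for every $\tau$ with $\mu(\tau)=\mu$.

\subsection{Adding One Step}

\begin{Lem}\label{fresh}
Let $\mathcal S$ be a $\hat U_F$-stable set of tuples $S=(p_1,\dots,p_s)$ of chambers at bounded distance from $\po$. Fix $\mu_1,\dots,\mu_s\in\Lambda$, and let $f_S$ be the indicator function of the event that $\mu(p_k)=\mu_k$ for all $k$. Suppose that for each $S$ there is $\gamma\in\hat\Gamma_F$ such that $p_s=\gamma\po$ and $Y=\gamma\chi_{\alpha_i}(F)\gamma^{-1}$ fixes $\po,p_1,\dots,p_s$. Then
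\[ \E_\mu\sum_{S}f_S\,n_{i,j}(p_s)=q^{\alpha_i(\mu_s)+j}\,b_j\ \E_\mu\sum_Sf_S. \]
\end{Lem}

\begin{proof}
Fix $\tau$. By \eqref{ball} we may work in $U=U^{[M]}$ for a large $M$, and we may assume that $\mathcal S$ is the $U_F$-orbit of one tuple $S$. Write $p_k=\gamma_k\po$. Let $\Sigma\subset U_\A$ be the image of $\hat U_\A\cap\bigcap_k\gamma_k\hat U_\A\gamma_k^{-1}$. This is a closed nilpotent subgroup, hence unimodular. The function $f_S$ is right $\Sigma$-invariant, and $\Sigma_F=\Sigma\cap U_F$ is the stabilizer of $S$. The left side therefore unfolds to
\[ \int_{U_\A/\Sigma}f_S(\tau u)\int_{\Sigma/\Sigma_F}n_{i,j}(p_s)(\tau u\sigma)\,d\sigma\,du. \]

Let $\psi(\sigma)\in\A$ be the $\alpha_i$-coordinate of $\gamma^{-1}\sigma\gamma$. Then $\psi$ is a homomorphism and $\psi(\Sigma_F)\subset F$. The elements of $Y$ are unipotent, and their matrix coefficients are polynomials in the parameter. As $F$ is infinite, the hypothesis gives $\gamma\chi_{\alpha_i}(\A)\gamma^{-1}\subset\Sigma$. So $\psi$ is surjective.

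By Lemma \ref{rank1}(3), the inner integrand is a function of $y(u)+\psi(\sigma)\in\A/F$. Since $d\sigma$ is invariant, the inner integral does not change when $y(u)$ is translated. We may therefore replace the integrand by its mean over $\A/F$.
\end{proof}

A minimal gallery $p_0,\dots,p_k$ of type $(i_1,\dots,i_k)$ has the form $p_t=\gamma w_{i_1}\cdots w_{i_t}\po$ with $\gamma\in\hat\Gamma_F$. Put $a_k=w_{i_1}\cdots w_{i_{k-1}}\alpha_{i_k}$. The group $\gamma\chi_{a_k}(F)\gamma^{-1}$ fixes $p_0,\dots,p_{k-1}$, and we call it a \emph{root group of the last step}. Thus Lemma \ref{fresh} applies to each step of a minimal gallery from $\po$. Since $\alpha_i(\mu)+j=\rho(\mu-\mu')$ for $\mu'=w_i\mu-jh_{\alpha_i}$, induction gives:

\begin{Cor}\label{GK}
Fix a reduced word $(i_1,\dots,i_\ell)$ and $\bj=(j_1,\dots,j_\ell)$, and put $\mu_k=w_{i_k}\mu_{k-1}-j_kh_{\alpha_{i_k}}$. Under $\mathbb P_{\mu_0}$, the expected number of galleries from $\po$ with this type and these defects is $q^{\rho(\mu_0-\mu_\ell)}\prod_kb_{j_k}$.
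\end{Cor}

\begin{Rmk}\label{constant}
The translation $T_H\in\hat W$ acts by $T_H\mu=\mu-dH+\big(\frac d2\|H\|^2-(\mu,H)\big)c$. Let $\chi$ be real and satisfy \eqref{godement}, and let $d>0$. The galleries of type $T_H$ with $\bj=0$ contribute at least $q^{\varepsilon\|H\|^2-C\|H\|-C}$ to $\int E_\chi(\tau u)\,du$. So the constant term is infinite.
\end{Rmk}

\subsection{Mass Transport}

\begin{Lem}\label{MT}
Let $f(\bg;p,p')\ge0$ be measurable, with $f(k\bg\gamma;p,p')=f(\bg;\gamma p,\gamma p')$ for $k\in\hat{\mathbb K}$ and $\gamma\in\hat\Gamma_F$. Then
\[ \sum_{\mu}q^{-2\rho(\mu)}\,\E_\mu\sum_pf(\bg;\po,p)=\sum_\mu q^{-2\rho(\mu)}\,\E_\mu\sum_pf(\bg;p,\po). \]
\end{Lem}

\begin{proof}
First suppose that $f$ is supported on pairs of distinct $i$-adjacent chambers. Let $\bar f(\bg)$ be the mean of $f(\bg u';\po,w_i\po)$ over $u'\in\hat U_{i,\A}/(\hat U_{i,\A}\cap\hat\Gamma_F)$. Conjugation by $w_i$ or by $\chi_{\alpha_i}(F)$ preserves the invariant probability measure on this quotient. Unfolding the sum over $x\in F$ and putting $z=\tau^{\alpha_i}(y+x)$, we write the left side as
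\[ \int_{(\A^\times/F^\times)^{l+1}}\int_\A\bar f(\chi_{\alpha_i}(z)\tau)\,q^{-(2\rho-\alpha_i)(\mu(\tau))}\,dz\,d\tau. \]
The right side is the same integral with $\bar f(\chi_{\alpha_i}(z)\tau w_i)=\bar f(\chi_{\alpha_i}(z^*)\tau^*)$. The substitution $(z,\tau)\mapsto(z^*,\tau^*)$ preserves $dz\,d\tau$. It also preserves the weight, because $(2\rho-\alpha_i)(h_{\alpha_i})=0$. So the two sides agree.

In general we may assume that $f$ is supported on $\bw(p,p')=w$. Fix a reduced word for $w$. Let $I_k$ be the weighted expectation of the sum of $f(\bg;p_0,p_\ell)$ over the galleries $p_0,\dots,p_\ell$ of this type with $p_k=\po$. The first case gives $I_{k-1}=I_k$. Hence $I_0=I_\ell$.
\end{proof}

\section{The First Moment and the Threshold}

In this section, we turn Corollary \ref{GK} into a statement about a random walk in $\h$.

\subsection{Alcoves}

Identify $\h$ with $D+\h$ modulo $c$, so that $\hat W$ acts on it by affine isometries. Let $A_0$ be the fundamental alcove and $x_A$ the barycenter of an alcove $A$. The step from $A=wA_0$ to $A'=ww_iA_0$ has \emph{direction} $\alpha\in\Delta$ if $w\alpha_i\in-\alpha+\mathbb Z\delta$. In that case $x_{A'}-x_A$ is a positive multiple of $h_\alpha$. For $\mu\in\Lambda$ put
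\[ \theta(A,\mu)=-w\mu-d(D+x_A)\pmod{\mathbb Rc}. \]
This is a vector in $\h$. Its norm is $\|\bar\mu+dx_{A_0}\|$, where $\bar\mu$ is the $\h$-component of $\mu$.

Let $\mu'=w_i\mu-jh_{\alpha_i}$, $\theta=\theta(A,\mu)$ and $\theta'=\theta(A',\mu')$. From $ww_i\mu'=w\mu+jh_{w\alpha_i}$ and the definition we get
\begin{gather}
\theta'-\theta=jh_\alpha-d(x_{A'}-x_A),\label{incr}\\
\alpha_i(\mu)=\alpha(\theta)+O(1),\quad \alpha_i(\mu')=-\alpha(\theta')+O(1),\quad \rho(\mu-\mu')=\tfrac12\alpha(\theta+\theta')+O(1).\label{slope}
\end{gather}

\subsection{Tilting}

By \eqref{bj}, for $s>1$ the numbers $Q_s(j)=b_jq^{-js-\phi(s)}$ form a probability distribution with exponential tails and mean $-\phi'(s)$. They are positive for all large $j$. The function $\phi$ is strictly convex and decreases from $+\infty$ to $1-g$. For $\lambda\in\mathcal C$ define a linear form and a symmetric operator on $\h$ by
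\[ \kappa_\lambda=d\lambda+\sum_{\alpha\in\Delta_+}\phi(\lambda(h_\alpha))\,\alpha,\qquad J_\lambda x=-dx-\sum_{\alpha\in\Delta_+}\phi'(\lambda(h_\alpha))\,\alpha(x)\,h_\alpha. \]

Fix $\lambda$. Given $w\in\hat W$, choose $\sigma\in W$ such that $y_w=\sigma^{-1}(x_{wA_0}-x_{A_0})$ is dominant. The steps of a minimal gallery $A_0,\dots,A_\ell=wA_0$ have directions $\sigma\beta_k$ with $\beta_k\in\Delta_+$. Each $\alpha\in\Delta_+$ occurs $\alpha(y_w)+O(1)$ times among the $\beta_k$, and this number does not depend on the gallery. In particular $\ell(w)=2\bar\rho(y_w)+O(1)$.

Let $\bQ$ be the law of independent variables $j_k$ with distributions $Q_{\lambda(h_{\beta_k})}$. Define $\mu_k$ as in Corollary \ref{GK}, and put $\theta_k=\theta(A_k,\mu_k)$. By \eqref{incr},
\begin{equation}\label{walk} \theta_b-\theta_a=\sigma J_\lambda\sigma^{-1}(x_{A_b}-x_{A_a})+S_{a,b}+O(1), \end{equation}
where $S_{a,b}$ is a sum of $b-a$ independent centered vectors. Bernstein's inequality gives
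\begin{equation}\label{bern} \bQ(\|S_{a,b}\|>t)\le C\exp\big(-\varepsilon\min(t,\,t^2/(b-a))\big). \end{equation}

\begin{Lem}\label{first}
For $w\in\hat W$ and $\mu,\mu'\in\Lambda$ there is a number
\[ \Omega(w,\mu,\mu')=q^{\kappa_\lambda(y_w)+O(1+\|\mu\|+\|\mu'\|)} \]
with the following property. For every reduced word of $w$ and every $\bj$ leading from $\mu_0=\mu$ to $\mu_\ell=\mu'$, the expectation in Corollary \ref{GK} equals $\Omega(w,\mu,\mu')\,\bQ(\bj)$.
\end{Lem}

\begin{proof}
The logarithm to base $q$ of the ratio is
\[ \rho(\mu-\mu')+\sum_k\phi(\lambda(h_{\beta_k}))+\lambda\Big(\sum_kj_kh_{\beta_k}\Big), \]
and $\sum_kj_kh_{\beta_k}=dy_w+\sigma^{-1}(\theta_\ell-\theta_0)$ by \eqref{incr}.
\end{proof}

\subsection{The Optimal Parameter}

\begin{Prop}\label{opt}
Let $d>0$. There are $\lambda\in\mathcal C$, $R\in\mathbb R$ and a strictly dominant $\xi\in\h$ with $2\bar\rho(\xi)=1$ such that
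\[ \kappa_\lambda=2R\bar\rho,\qquad \ker J_\lambda=\mathbb R\xi,\qquad J_\lambda\h=\xi^\perp. \]
Moreover, $R\le0$ if and only if $d\le d_*$.
\end{Prop}

\begin{proof}
Put $\omega_i'=\omega_i/2\bar\rho(\omega_i)$. The convex function $\lambda\mapsto\max_i\kappa_\lambda(\omega_i')$ tends to $+\infty$ at infinity and at the boundary of $\mathcal C$. Let $R$ be its minimum, attained at $\lambda$. The gradient of $\lambda\mapsto\kappa_\lambda(x)$ is $-J_\lambda x$. So $J_\lambda\xi=0$ for some convex combination $\xi$ of those $\omega'_i$ with $\kappa_\lambda(\omega_i')=R$.

For $k\neq i$, the reflection $w_k$ permutes the roots with $\alpha(\omega_i)>0$. Hence
\[ \alpha_k(J_\lambda\omega_i)=-\tfrac12\sum_{\alpha(\omega_i)>0}\alpha(\omega_i)\,\alpha_k(h_\alpha)\big(\phi'(\lambda(h_\alpha))-\phi'(\lambda(w_kh_\alpha))\big). \]
As $\phi'$ is increasing, the last factor has the sign of $\alpha_k(h_\alpha)$. Thus in the basis $(\omega_i)$ the off-diagonal entries of $J_\lambda$ are at most $0$, and they are negative along the edges of the Dynkin diagram. By the Perron-Frobenius theorem, the nonnegative eigenvector $\xi$ is strictly positive and its eigenvalue is simple. In particular $\kappa_\lambda(\omega'_i)=R$ for all $i$. The image of $J_\lambda$ is $\xi^\perp$ by symmetry.

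Finally, $R\le0$ means that the minimum in the definition of $d_*$ is at least $d$ at some point of $\mathcal C$. That minimum has upper limit at most $0$ at infinity and at the boundary. So the supremum $d_*$ is attained whenever it is positive, and the last assertion follows.
\end{proof}

\begin{Prop}\label{size}
If $g\le1$, then $d_*=0$. If $g\ge2$, then $\max(0,\frac{g-4}3)<d_*<2g-2$. For fixed $g\ge2$ we have $d_*\to2g-2$ as $q\to\infty$, uniformly in $F$ and $\mathfrak g$.
\end{Prop}

\begin{proof}
Taking $\lambda=s\bar\rho$ and using Weil's bound, we get for all $s>1$
\[ d_*\ge-\frac{2\phi(s)}s>\frac2s\big(g-1-\log_q\zeta_F(s)\big),\qquad \zeta_F(s)\le\frac{(1+q^{1/2-s})^{2g}}{(1-q^{-s})(1-q^{1-s})}. \]
Large $s$ gives $d_*\ge0$, with strict inequality if $g\ge2$. If $g\le1$, then $\phi>0$ and so $d_*=0$. For $s=3$ we have $\log_q\zeta_F(3)\le g/2+1$, which gives $d_*>(g-4)/3$. For $g\ge2$ the supremum is attained, and the upper bound follows from $-\phi<g-1$ and $\lambda(\omega_i)>\bar\rho(\omega_i)$. For the limit, fix $s$ close to $1$.
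\end{proof}

\section{Convergence of the Eisenstein Series}

In this section, we prove part (2) of Theorem \ref{main} and the sufficiency in part (1). We fix $\mu\in\Lambda$.

\subsection{Chambers of the Same Degree}

\begin{Prop}\label{finite}
Suppose that $d<0$, or that $g\ge2$ and $0\le d\le d_*$. Then $\E_\mu N_\mu<\infty$.
\end{Prop}

\begin{proof}
For any $\lambda\in\mathcal C$, Lemma \ref{first} gives
\[ \E_\mu N_\mu\le C\sum_{w\in\hat W}q^{\kappa_\lambda(y_w)}\,\bQ(\mu_\ell=\mu),\qquad \ell=\ell(w). \]
If $\mu_\ell=\mu$, then $\theta_\ell-\theta_0=O(1)$, so $\sum j_kh_{\beta_k}=dy_w+O(1)$. For $d<0$, applying $\bar\rho$ shows that only finitely many $w$ contribute. For $d=0$ and $g\ge2$, take $\lambda=s\bar\rho$ with $\phi(s)<0$. For $d>0$, take $\lambda$ from Proposition \ref{opt}. The group $\hat W$ has polynomial growth, so only the case $d>0$, $R=0$ is left.

In that case, consider first the $w$ for which $y_w$ is at distance more than $\sqrt\ell\log\ell$ from $\mathbb R\xi$. By \eqref{walk} and \eqref{bern}, they have $\bQ(\mu_\ell=\mu)\le Ce^{-\varepsilon\log^2\ell}$, which is summable. There remain $O((\sqrt\ell\log\ell)^{l-1})$ elements of each length $\ell$, and they satisfy $y_w=\ell\xi+o(\ell)$. It suffices to prove $\bQ(\mu_\ell=\mu)=O(\ell^{-(l+3)/2})$ for these.

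The event in question says that $\sum j_kh_{a_k}=w\mu-\mu$ in the lattice with basis $-\sigma h_{\alpha_1},\dots,-\sigma h_{\alpha_l},c$. The steps with direction $\sigma\alpha_i$ have coroots $-\sigma h_{\alpha_i}+kr_ic$. Here $r_i=2/(\alpha_i,\alpha_i)$, and $k$ runs through an interval of $L_i\asymp\ell$ integers. Let $\langle t\rangle$ denote the distance from $t$ to $\mathbb Z$. The Fourier transform of each $Q_s$ is at most $e^{-\varepsilon\langle t\rangle^2}$ in modulus. By Fourier inversion,
\[ \bQ(\mu_\ell=\mu)\le\int_{(\mathbb R/\mathbb Z)^{l+1}}e^{-\varepsilon(P_1+\dots+P_l)}\,dt_1\cdots dt_l\,dt,\qquad P_i=\sum_k\langle t_i+kr_it\rangle^2. \]
For a long simple root we have $r_i=1$ and
\[ P_i\ge\varepsilon\Big(L_i-\Big|\frac{\sin\pi L_it}{\sin\pi t}\Big|\Big)\ge\varepsilon\min(\ell,\ell^3\langle t\rangle^2). \]
Apply this bound to one half of that $P_i$. By H\"older's inequality, each integral over $t_1,\dots,t_l$ is $O(\ell^{-1/2})$. The remaining integral over $t$ is $O(\ell^{-3/2})$.
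\end{proof}

\subsection{Almost Everywhere Convergence}

\begin{Prop}\label{transient}
If $N_\mu<\infty$ holds $\mathbb P_\mu$-almost surely, then $\mathbb P_\mu$-almost surely $E_\chi$ converges for all $\chi$ satisfying \eqref{godement}.
\end{Prop}

\begin{proof}
Apply Lemma \ref{MT} to the function that equals $1/N_\mu$ when $\mu(p)=\mu$ and $\mu(p')=\mu'$, and is zero otherwise. This gives $\E_\mu(N_{\mu'}/N_\mu)\le q^{2\rho(\mu-\mu')}$. Hence, for weights $a_{\mu'}\ge0$,
\begin{equation}\label{weights} \sum_{\mu'}a_{\mu'}q^{-2\rho(\mu')}<\infty\quad\Longrightarrow\quad\sum_{\mu'}a_{\mu'}N_{\mu'}<\infty\ \text{ almost surely}. \end{equation}

Write $\mu'=\sum n_kh_{\alpha_k}-dD$. We claim that almost surely each coordinate $n_i$ is bounded above on the set of all chambers. Let $\Lambda_i\subset\Lambda$ be defined by $n_i\ge0$ and $\alpha_k(\mu')\ge-2g$ for $k\ne i$. Deleting row and column $i$ from the Cartan matrix leaves a matrix of finite type, whose inverse has nonnegative entries. So all $n_k$ are bounded below on $\Lambda_i$. By \eqref{weights}, almost surely only finitely many chambers have degree in $\Lambda_i$.

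Now take a chamber $p$ with $n_i\ge0$, and consider its residue of type $\{k:k\ne i\}$. On this residue $n_i$ is constant. The chambers at Weyl distance $w$ from $p$ have degree $w^{-1}\mu(p)$ minus a sum of positive coroots, and only finitely many $w$ occur. So $\rho$ attains a maximum on the residue. By Lemma \ref{rank1}(1), a maximizing chamber has degree in $\Lambda_i$. This proves the claim.

For $M\ge1$, apply \eqref{weights} with $a_{\mu'}=q^{(2+1/M)\rho(\mu')}$ if all $n_k\le M$, and $a_{\mu'}=0$ otherwise. For $M$ large in terms of $\bg$ and $\chi$, the resulting convergent series dominates $E_\chi(\bg)$ up to a constant.
\end{proof}

Propositions \ref{finite} and \ref{transient} prove Theorem \ref{main}(2).

\subsection{Positive Degree}

Let $d<0$ and let $\chi$ be real. We know that $E_\chi(\tau u)$ is finite for almost all $u$. Put $K_\tau=\hat U_\A\cap\tau^{-1}\hat{\mathbb K}\tau$. Choose $M$ such that $\deg\tau^a\ge2g-1$ for every real or imaginary root $a$ of $\hat U(M)$. Any $u\in\hat U_\A$ acts trivially on the graded pieces of the filtration by height. Applying \eqref{RR} to these pieces in turn, we get
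\[ \hat U(M)_\A\subset K_\tau\cdot u\,\hat U(M)_F\,u^{-1}\qquad\text{in }U^{[M']}_\A,\text{ for every }M'>M. \]
So the part of $E_\chi(\tau u)$ over the chambers with $\ell(\po,p)<M'$ is unchanged when $u$ is multiplied on the left by $\hat U(M)_\A$. Hence $E_\chi(\tau u)$ is a function on $K_\tau\backslash U^{[M]}_\A/U^{[M]}_F$. Every point of this set has positive measure, so the series converges everywhere.

\section{Divergence beyond the Threshold}

In this section, we prove Theorem \ref{main}(3). Let $d>d_*$, and take $\lambda$, $\xi$, $J=J_\lambda$ and $R>0$ from Proposition \ref{opt}. Fix $\mu^\circ\in\Lambda$. Let $T$ be a large integer, on which no constant will depend, and put
\[ n=T^{20},\qquad r=T^9,\qquad \mu_T=w_0\mu^\circ-2T^6\rho^\vee. \]
We will find a degree $\mu_T'$, at which $|\Phi_\chi|$ is large, that occurs with probability close to one.

\subsection{A Family of Galleries}

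A generic ray from $A_0$ in the direction $\xi$ traces a minimal gallery $A_0,A_1,\dots$. Its directions are positive roots, and $x_{A_k}=k\xi+O(1)$. We start it with $\mu_0=\mu_T$, so that $\theta_0=2T^6\rho^\vee+O(1)$. Fix a closed ball $B$ with center $2\rho^\vee$ inside the open dominant cone, and let $B'$ be the convex hull of $B\cup-B$. Call a sequence of defects \emph{admissible} if
\[ \theta_k\in T^6B\ \ (k\le n),\qquad \theta_k\in T^6B'\ \ (n\le k\le n+T^{12}),\qquad \theta_k\in-T^6B\ \ (k\ge n+T^{12}). \]

\begin{Lem}\label{family}
There are $\ell\in[n+T^{12},Cn]$ and $\mu_T'\in\Lambda$, with $\rho(\mu_T')=T^7+O(T^6)$ and $\|\bar\mu'_T\|=O(T^6)$, such that the set $\mathcal J$ of admissible sequences of length $\ell$ leading to $\mu'_T$ has $\bQ(\mathcal J)\ge e^{-CT^8}$.
\end{Lem}

\begin{proof}
By \eqref{slope}, an admissible sequence has $-CT^{26}\le\rho(\mu_k)<0$ at $k=n+T^{12}$. Each later step increases $\rho(\mu_k)$ by an amount between $\varepsilon T^6$ and $CT^6$. So $\rho(\mu_k)$ first exceeds $T^7$ at some time $\ell\le C_0n$, and does so by $O(T^6)$. There are $T^{O(1)}$ possible pairs $(\ell,\mu_\ell)$. It is therefore enough to show that a sequence of length $C_0n$ is admissible with probability at least $e^{-CT^8}$.

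Since $J\xi=0$, \eqref{walk} shows that $\theta_k-\theta_0$ is a centered random walk, up to $O(1)$. Cut time into $O(T^8)$ windows of length $T^{12}$. By Donsker's theorem, the walk on a window, divided by $T^6$, converges to a nondegenerate Brownian motion, uniformly in the window. Let $B_0$ be the ball concentric with $B$ of half the radius. From any point of $B_0$, the rescaled walk has probability at least $\varepsilon$ of staying in $B$ and ending in $B_0$. It also has probability at least $\varepsilon$ of staying in $B'$ and ending in $-B_0$. The same holds with the signs reversed. Multiplying over the windows gives the bound.
\end{proof}

Let $A_\ell=wA_0$. Write $A\preceq A'$ if $\lfloor\alpha(x_A)\rfloor\le\lfloor\alpha(x_{A'})\rfloor$ for all $\alpha\in\Delta_+$, and put $\mathcal H=\{A:A_0\preceq A\preceq A_\ell\}$. Every chain in $\mathcal H$ lies on a minimal gallery from $A_0$ to $A_\ell$. Suppose $\bw(p,p')=w$ and $A=w'A_0\in\mathcal H$. Let $p_A$ be the unique chamber with $\bw(p,p_A)=w'$ and $\bw(p_A,p')=w'^{-1}w$. Put $\theta_A=\theta(A,\mu(p_A))$ and $p_k=p_{A_k}$.

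\begin{Def}
Such a pair $(p,p')$ is \emph{admissible} if $\mu(p)=\mu_T$ and the defects of $p_0,\dots,p_\ell$ lie in $\mathcal J$. It is \emph{good} if in addition
\begin{equation}\label{good} \|\theta_{A'}-\theta_A-J(x_{A'}-x_A)\|\le r/\log T \end{equation}
for all $A\preceq A'$ in $\mathcal H$ at gallery distance at most $r\log T$.
\end{Def}

Let $Z'$ and $Z$ be the numbers of $p'$ such that $(\po,p')$ is admissible and good, respectively. Write $\E=\E_{\mu_T}$ and $\Omega=\Omega(w,\mu_T,\mu_T')$. Lemma \ref{first} gives $\E Z'=\Omega\,\bQ(\mathcal J)$.

For given $A\preceq A'$, apply the same lemma to a reduced word passing through $A$ and $A'$. By \eqref{walk} and \eqref{bern}, the expected number of $p'$ of degree $\mu_T'$ that violate \eqref{good} is at most $C\Omega\exp(-\varepsilon T^9/\log^3T)$. There are $T^{O(1)}$ pairs $A,A'$. Therefore
\begin{equation}\label{EZ} \E Z'=q^{R\ell+O(T^8)},\qquad \E Z\ge(1-e^{-T^8})\,\E Z'. \end{equation}

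\subsection{Folding}

For a chamber $o$, consider the retraction $\mathrm{ret}_o(p)=\bw(\po,o)\bw(o,p)A_0$. It sends $\po$ to $A_0$, preserves distances from $o$, and does not increase any distance. Say that $p$ is \emph{below} $o$ if $\alpha(x_{\mathrm{ret}_o(o)}-x_{\mathrm{ret}_o(p)})>1$ for all $\alpha\in\Delta_+$. For a pair $(p,p')$ at Weyl distance $w$, write $\mathrm{ret}_o(p_A)=\hat v_AA$ with $\hat v_A\in\hat W$. Let $v_A\in W$ be the linear part of $\hat v_A$, and put $v_k=v_{A_k}$.

\begin{Lem}\label{fold}
Let $A\preceq A'$ be adjacent in $\mathcal H$, with direction $\alpha$, and let $p_A$ be below $o$.
\begin{enumerate}
\item If $v_A\alpha<0$, then $\hat v_{A'}=\hat v_A$, and $p_A$ is the chamber of the common panel nearest to $o$.
\item If $v_A\alpha>0$, there are two possibilities. Either $\hat v_{A'}=\hat v_A$ and $p_{A'}$ is the chamber of the panel nearest to $o$, or $\mathrm{ret}_o(p_{A'})=\mathrm{ret}_o(p_A)$ and $(v_{A'}\xi,\rho^\vee)<(v_A\xi,\rho^\vee)$.
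\end{enumerate}
\end{Lem}

\begin{proof}
The step from $\hat v_AA$ to $\hat v_AA'$ has direction $v_A\alpha$. As $p_A$ is below $o$, this step approaches $\mathrm{ret}_o(o)$ exactly when $v_A\alpha>0$. A panel has a unique chamber nearest to $o$, and all its other chambers have one and the same image. This gives everything except the last inequality. In that case $v_{A'}=v_Aw_\alpha$, with $w_\alpha$ the reflection in $\alpha$. So $(v_A\xi,\rho^\vee)$ drops by $\alpha(\xi)(h_{v_A\alpha},\rho^\vee)>0$.
\end{proof}

We call the last alternative a \emph{fold}. Along a minimal gallery below $o$ there are fewer than $|W|$ folds.

\subsection{Good Pairs Are Sparse}

The next proposition is deterministic, and is the main step of the proof.

\begin{Prop}\label{sparse}
For every $\bg$ and all finite sets $V_0,V_1$ of chambers, the number of good pairs in $V_0\times V_1$ is at most $q^{CT^{18}}(|V_0|+|V_1|)$.
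\end{Prop}

\begin{proof}
Choose $o$ in the standard apartment so far in the dominant direction that every chamber within distance $\ell$ of $V_0$ is below $o$. There are $T^{O(1)}$ possible sequences $(v_k)$, and we fix one. We will recover a good pair from one of its two members, up to $q^{CT^{18}}$ choices.

For adjacent $A\preceq A'$ with direction $\alpha$ we have three rules. The first two come from Lemma \ref{rank1}, \eqref{incr} and \eqref{slope}, and the third from Lemma \ref{fold}.
\begin{enumerate}[(a)]
\item Each of $p_A,p_{A'}$ determines the other up to $q^{C(1+\|\theta_A\|+\|\theta_{A'}\|)}$ choices.
\item If $\alpha(\theta_{A'})<-C$, then $p_A$ determines $p_{A'}$. If $\alpha(\theta_A)>C$, then $p_{A'}$ determines $p_A$.
\item Suppose there is no fold. If $v_A\alpha>0$, then $p_A$ determines $p_{A'}$. If $v_A\alpha<0$, then $p_{A'}$ determines $p_A$.
\end{enumerate}

\smallskip
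\noindent\emph{Claim. Let $v_k=v$ for $a\le k\le b$. If $(v\xi,\rho^\vee)\ge0$, then $p_a$ determines $p_b$ up to $q^{Cr^2}$ choices. Otherwise $p_b$ determines $p_a$ up to $q^{Cr^2}$ choices.}
\smallskip

By the monotonicity in Lemma \ref{fold}, no minimal gallery from $A_a$ to $A_b$ has a fold. We choose one on which almost every step is covered by (b) or (c). Let $\vartheta$ be the orthogonal projection of $v^{-1}\rho^\vee$ to $\xi^\perp$. Choose $z\in\h$ with $Jz=\vartheta$, and $C_1$ such that $C_1\xi\pm z$ are strictly dominant.

If $b-a\le2C_1r$, rule (a) suffices. Otherwise take the gallery traced by a small generic translate of the segment
\[ t\xi+rz,\qquad a+C_1r\le t\le b-C_1r. \]
The alcove $A$ at time $t$ satisfies $A_k\preceq A\preceq A_b$ for $k=\lfloor t-C_1r\rfloor\ge a$. Since $\theta_k=O(T^6)$ and $J\xi=0$, \eqref{good} gives
\[ \theta_A=r\vartheta+o(r). \]
Join the two ends of this gallery to $A_a$ and $A_b$ by minimal galleries. These have $O(r)$ steps, and on them $\|\theta_A\|=O(r)$ by \eqref{good}. By (a) they account for $q^{Cr^2}$ choices.

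Consider a step along the segment, with direction $\alpha\in\Delta_+$. Suppose $(v\xi,\rho^\vee)\ge0$. If $v\alpha>0$, then (c) carries us forward. If $v\alpha<0$, then $\alpha(\vartheta)\le\alpha(v^{-1}\rho^\vee)\le-1$, and (b) carries us forward. Suppose instead $(v\xi,\rho^\vee)<0$. If $v\alpha<0$, then (c) carries us backward. If $v\alpha>0$, then $\alpha(\vartheta)\ge\alpha(v^{-1}\rho^\vee)\ge1$, and (b) carries us backward. This proves the claim.

\smallskip
Now suppose $(v_n\xi,\rho^\vee)\ge0$. Then the same inequality holds for all $k\le n$. Using the claim between folds and (a) at the folds, we recover $p_n$ from $p$ up to $q^{Cr^2}$ choices. By (a), the next $T^{12}$ steps give $q^{CT^{18}}$ choices. All later steps are determined by (b), because $\theta_k\in-T^6B$. So $p$ determines $p'$ up to $q^{CT^{18}}$ choices.

If $(v_n\xi,\rho^\vee)<0$, then this holds for all $k\ge n$. In the same way we recover $p_n$ from $p'$. Then (b) determines $p_{n-1},\dots,p_0$, because $\theta_k\in T^6B$ for $k\le n$.
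\end{proof}

\subsection{The Second Moment}

\begin{Prop}\label{second}
For large $T$ we have $\E Z^2\le(1+e^{-T^8})(\E Z')^2$.
\end{Prop}

\begin{proof}
We count the pairs $(o,p')$ such that $(\po,o)$ and $(\po,p')$ are good. Let $p_k$ and $v_k$ refer to $(\po,p')$ and to the retraction from $o$. Put $t=\lfloor\varepsilon_0n\rfloor$, with $\varepsilon_0>0$ a small constant. Since $\mathrm{ret}_o(o)=A_\ell$, the chambers $p_0,\dots,p_t$ are below $o$.

\smallskip
\emph{Case 1: $v_t=w_0$.} This condition depends only on $\bw(o,p_t)$. By Lemma \ref{fold}(1) and induction, every later step moves away from $o$, and the image stays below $o$ because it travels in the direction $w_0\xi$. So for $k>n$, a minimal gallery from $o$ to $p_t$ followed by $p_t,\dots,p_k$ is minimal.

Let $Y$ be a root group of its last step. Then $Y$ fixes $o$ and $p_t,\dots,p_{k-1}$. When $p_t$ is taken as base chamber, $Y$ belongs to a root $\beta+M\delta$ with $M\ge(k-t)\min_{\alpha>0}\alpha(\xi)-C$. For small $\varepsilon_0$ we have $M>t$, so $Y$ fixes $p_0,\dots,p_t$ by \eqref{ball}. As $Y$ fixes $\po$ and $o$, it also fixes the minimal galleries between them.

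Fix the defects $\bj,\bj'\in\mathcal J$ of the two galleries, and drop condition \eqref{good}. We have just checked the hypothesis of Lemma \ref{fresh} for the steps $k=\ell,\dots,n+1$ of the gallery to $p'$, with the whole gallery to $o$ included in the tuple. So we may remove these steps one at a time, replacing each count by its mean. Next we drop the condition $v_t=w_0$. For the steps $k\le n$ the count equals its mean by Lemma \ref{rank1}(3), because $\theta_{k-1}\in T^6B$. The result is $\Omega^2\bQ(\bj)\bQ(\bj')$. Summing over $\bj,\bj'$, we find that Case 1 contributes at most $(\E Z')^2$.

\smallskip
\emph{Case 2: $v_t\ne w_0$.} Then $v_k\ne w_0$ for all $k\le t$, so $2\bar\rho(v_k\xi)\ge-1+\varepsilon$. The barycenter of $\mathrm{ret}_o(p_t)$ is $\sum_{k\le t}v_k\xi+O(1)$, since the number of folds is bounded. Hence $\ell(o,p_t)\le\ell+(1-\varepsilon)t+O(1)$, and
\[ \ell(o,p')\le2\ell-\varepsilon_1n \]
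for a constant $\varepsilon_1\in(0,1)$.

Let $f(\bg;p,p')$ be the number of $o$ satisfying this inequality such that $(p,o)$ and $(p,p')$ are good. By Lemma \ref{MT}, Case 2 contributes at most $q^{O(T^7)}\E_{\mu'_T}\sum_pf(\bg;p,\po)$. The sum is at most the number of good pairs in $V_0\times V_1$, where
\begin{align*}
V_0&=\{p:\ \mu(p)=\mu_T,\ \bw(\po,p)=w^{-1}\},\\
V_1&=\{o:\ \mu(o)=\mu'_T,\ \ell(\po,o)\le2\ell-\varepsilon_1n\}.
\end{align*}
By Lemma \ref{first}, both sets have expected size at most $q^{R(2\ell-\varepsilon_1n)+O(T^7)}$. By Proposition \ref{sparse} and \eqref{EZ}, Case 2 contributes at most $q^{-R\varepsilon_1T^{20}+O(T^{18})}(\E Z')^2$.
\end{proof}

\subsection{Finishing the Proof}

Let $\mathcal D_T$ be the event that no chamber has degree $\mu'_T$. By the Cauchy-Schwarz inequality, \eqref{EZ} and Proposition \ref{second},
\[ \mathbb P_{\mu_T}(\mathcal D_T)\le1-\frac{(\E Z)^2}{\E Z^2}\le3e^{-T^8}. \]

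It remains to pass from $\mu_T$ to $\mu^\circ$. Fix a reduced word for $w_0$, and consider galleries of this type that start in degree $\mu^\circ$ and have all defects equal to $T^6$. After a prefix $w'$ the degree is $w'^{-1}\mu^\circ+T^6(w'^{-1}\rho^\vee-\rho^\vee)$. The final degree is thus $\mu_T$, and at each stage the next simple root takes a value at least $-C$. By Lemma \ref{rank1}(2), every chamber of degree $\mu^\circ$ starts such a gallery, and every chamber ends at most $q^{CT^6}$ of them. Apply Lemma \ref{MT} to the pairs of endpoints, on the event $\mathcal D_T$. We obtain
\[ \mathbb P_{\mu^\circ}(\mathcal D_T)\le q^{CT^6}\,\mathbb P_{\mu_T}(\mathcal D_T)\le3q^{CT^6}e^{-T^8}. \]

By the Borel-Cantelli lemma, $\mathbb P_{\mu^\circ}$-almost surely there is a chamber of degree $\mu_T'$ for every large $T$. By Lemma \ref{family}, $\mu_T'=(T^7/\rho(c))\,c+O(T^6)$. Since $\mathrm{Re}\,\chi(c)<0$, the terms of $E_\chi$ are unbounded. This proves Theorem \ref{main}(3).

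\section{The Remaining Cases}

In this section, we prove the first assertion of Theorem \ref{main}, the necessity in part (1), and part (4).

\subsection{Necessity of the Conditions}

By Lemma \ref{rank1}(2), the terms of $E_\chi$ indexed by one $i$-panel dominate a positive multiple of $\sum_{j\ge C}q^{j(2+\mathrm{Re}\chi(h_{\alpha_i}))}/j$. So \eqref{godement} is necessary at every point. We assume it from now on.

Let $d\ge0$ and $u=1$. The chamber $w\po$ has degree $w^{-1}\mu$, where $\mu=\mu(\tau)$. By Remark \ref{constant}, $T_H\mu+T_{-H}\mu=2\mu+d\|H\|^2c$. So infinitely many terms are at least $|q^{-\chi(\mu)}|$ in modulus. This completes part (1).

\subsection{Genus Zero}

Let $g=d=0$, and suppose that the series converges at $\bg$. Let $\mu$ be the degree of a chamber that maximizes $-\mathrm{Re}\,\chi$. By Lemma \ref{rank1}(1), $\alpha_i(\mu)\ge0$ for all $i$. As $\delta(\mu)=0$, all $\alpha_i(\mu)$ vanish. By Lemma \ref{rank1}(3), each chamber of degree $\mu$ has an $i$-neighbour of degree $\mu$ for every $i$. Following an infinite reduced word gives $N_\mu=\infty$, a contradiction.

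\subsection{Genus One}

Let $g=1$, $d=0$ and $\tau=\eta^{mD}$, so that $\mu(\tau)=0$. Put
\[ \mathcal R=\A[[X]],\qquad\mathcal R_F=F[[X]],\qquad\mathcal R_0=\prod_{j\ge0}\tau^{-j\delta}\hO X^j. \]
The class of $m$ has finite order $k$. Choose $f\in F^\times$ with $f\hO=\tau^{-k\delta}\hO$, and put $\varpi=fX^k\in\mathcal R_0\cap\mathcal R_F$.

Take a nonzero $\mathbb F_q[[\varpi]]$-point of the Jacobian that reduces to zero. It has infinite order, since torsion points are constant. It gives a line bundle $\mathcal L$, represented by some $a\in1+\varpi\A[[\varpi]]$. For $e\ne0$, the bundles $\mathcal L^e(jm)$ are nontrivial of degree zero on the generic fibre. So their first cohomology groups are finitely generated torsion $\mathbb F_q[[\varpi]]$-modules. Take the sum over $0\le j<k$ and compute it ad\`elically. We find an integer $s$ such that
\begin{equation}\label{hensel} \varpi^s\mathcal R\subset\mathcal R_0+a^{\alpha(2\rho^\vee)}\mathcal R_F+\varpi^{s+1}\mathcal R\qquad\text{for all }\alpha\in\Delta. \end{equation}

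Let $u_0$ be the value of the cocharacter $2\rho^\vee$ at $a$. The elements $u\equiv u_0$ modulo $\varpi^{2s+1}$ give a set of positive measure. For such $u$ and every $M\ge2s+1$, we claim that $K_\tau u(\hat U_\A\cap\hat\Gamma_F)$ contains an element that lies in the torus of $G$ modulo $\varpi^M$ and equals $u_0$ modulo $\varpi^{2s+1}$.

Suppose this holds for $M$. Modulo $\varpi^{M+1}$, write the element as $\prod_\alpha\chi_\alpha(y_\alpha)\cdot t$, with $t$ in the torus and $y_\alpha\in\varpi^M\mathcal R$. By \eqref{hensel}, $y_\alpha\equiv y'_\alpha+\alpha(t)y''_\alpha$ with polynomials $y_\alpha'\in\varpi^{M-s}\mathcal R_0$ and $y''_\alpha\in\varpi^{M-s}\mathcal R_F$. Multiply on the left by $\prod\chi_\alpha(-y'_\alpha)$ and on the right by $\prod\chi_\alpha(-y''_\alpha)$. Since $2(M-s)\ge M+1$, the result is $t$ modulo $\varpi^{M+1}$. This proves the claim.

The torus elements congruent to $1$ modulo $X$ form a subgroup of $\hat U_\A$ that is normalized by $\hat W$. So at $\tau t$ every chamber $w\po$ has degree $0$. By the claim and \eqref{ball}, at $\tau u$ there is a chamber of degree $0$ at every Weyl distance from $\po$. Hence $N_0=\infty$ and the series diverges. This completes the proof of Theorem \ref{main}.

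\end{document}
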